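\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\sEnd}{\operatorname{\underline{End}}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\langle\mathcal{S}\rangle_{#1}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title{Simple-minded systems of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{sec:intro}

A long-standing conjecture of Auslander and Reiten~\cite{ARS} predicts
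that two finite-dimensional algebras with equivalent stable module
categories have the same number of non-projective simple modules. A
stable equivalence need not send simple modules to simple modules. It
is therefore natural to look for properties of the simple modules that
do survive such an equivalence, and to ask whether these properties
determine how many of them there are.

For derived categories this plan works. Rickard~\cite[Theorem
5.1]{Ric} showed that, over a symmetric algebra, a set of objects that
are suitably orthogonal and generate the bounded derived category is
the set of simple modules of a derived equivalent algebra. His idea
was to take the would-be simple modules as the starting point, and to
build the projective modules out of them by means of universal maps.
Rickard and Rouquier~\cite{RR} studied the analogous conditions in the
stable category of a self-injective algebra.

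Koenig and Liu~\cite{KL} formulated orthogonality and generation in
the stable category of an arbitrary artin algebra, and called a set of
modules with these two properties a `simple-minded system'. They proved
that stable equivalences preserve such systems. They asked whether the
size of a simple-minded system always equals the number of
non-projective simple modules; a positive answer would prove the
conjecture of Auslander and Reiten. The answer is known to be positive
for triangular algebras~\cite{KL} and for self-injective algebras of
finite representation type~\cite{CKL}. The general question was
recently posed again by Chen and Xing~\cite[Question 4.4]{CX}, in their
study of quadratic monomial algebras.

We show that the answer is negative, and that the two numbers are in
fact independent. Our main theorem, Theorem~\ref{th:main}, gives for
every field and all positive integers $n$ and $m$ a connected algebra
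with radical cube zero that has $n$ simple modules and a simple-minded
system of size $m$. In Section~\ref{sec:gldim} we deduce that the
answer is negative even for algebras of finite global dimension. The
counterexamples can be very small: for $\lambda\neq0,1$, the left ideals
$Ax$ and $Ay$ form a simple-minded system over the five-dimensional
local algebra
$$A=k\langle x,y\rangle/\bigl(yx-x^2,\ y^2-\lambda xy,\ (x,y)^3\bigr).$$

The proof, like Rickard's, begins with the objects that are
to behave like simple modules. We write down $m$ modules first. We then
build projective modules out of them by universal maps, and so obtain
an algebra over which our modules are the summands of the Heller
translates of the simple modules. In~\cite[Section 6.3]{Ric} the maps
that factor through projectives are an obstruction to the orthogonality
of Heller translates in the derived category. In the stable category
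such maps vanish, and the universal property ensures that every
unwanted map is of this kind.

Our counterexamples are not self-injective. They do not settle the
self-injective case of the question, or the conjecture of Auslander and
Reiten itself. Section~\ref{sec:limits} discusses these limits.

\section{Conventions and notation}
\label{sec:notation}

We work over an arbitrary field $k$. Algebras are finite-dimensional,
and modules are finitely generated left modules. We write $J_A$, or
just $J$, for the radical of an algebra $A$, and $\Omega M$ for the
kernel of a projective cover of a module $M$. If $\cS$ is a set of
modules, then $\add\cS$ consists of the direct summands of finite
direct sums of its members. Modules are counted up to isomorphism.

A map is called \textbf{projective} if it factors through a projective
module. The quotient of $\Hom_A(M,N)$ by the projective maps is
$\sHom_A(M,N)$, and $\sEnd_A(M)=\sHom_A(M,M)$.

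We shall use two elementary facts. A module $X$ has no simple direct
summand if and only if $\soc X\subseteq JX$. If $X$ has no non-zero
projective direct summand, then every map from $X$ to a projective
module $P$ has its image in $JP$.

\section{Preliminaries on simple-minded systems}
\label{sec:sms}

Let $A$ be an algebra and $\cS$ a set of indecomposable non-projective
$A$-modules. Put $\gen0=\{0\}$. For $r\geq1$, let $\gen r$ consist of
the finite direct sums of those indecomposable modules $Y$ that occur
in an exact sequence
\begin{equation}
  \label{eq:step}
  0\lra X\lra Y\oplus P\lra Z\lra0
\end{equation}
with $X\in\gen{r-1}$, $Z\in\add\cS$ and $P$ projective. Then
$\gen1=\add\cS$, and taking $Z=0$ shows that
$\gen{r-1}\subseteq\gen r$. By taking direct sums, we see that there is
a sequence~(\ref{eq:step}) for every $Y\in\gen r$, indecomposable or
not. The \textbf{level} of a module is the least $r$ such that it lies
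in $\gen r$, or $\infty$ if there is no such $r$. The level of a direct
sum is the maximum of the levels of the summands.

We say that $\cS$ \textbf{strictly generates} if every module has
finite level. We say that $\cS$ \textbf{generates} if every module is
reached when the same process is started with the class of projective
modules in place of $\{0\}$. Strict generation implies generation.

The set $\cS$ is a \textbf{simple-minded system} (see~\cite[Section
2]{KL}) if
\begin{itemize}
\item[(a)] $\sHom_A(Z,Z')=0$ for distinct $Z,Z'\in\cS$,
\item[(b)] $\sEnd_A(Z)$ is a division algebra for every $Z\in\cS$, and
\item[(c)] $\cS$ generates.
\end{itemize}
All the systems that we construct will strictly generate. Our results
therefore hold whether or not projective summands of $X$ in
(\ref{eq:step}) are allowed for free.

The non-projective simple modules form a simple-minded system. Here is
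the question that we shall answer.

\begin{qn}[Koenig and Liu]
  \label{qn:KL}
  Is the number of members of every simple-minded system over $A$ equal
  to the number of non-projective simple $A$-modules?
\end{qn}

We shall obtain sequences of the form~(\ref{eq:step}) as follows.

\begin{lem}
  \label{lem:pad}
  If $Y$ is a submodule of $K$, then there is an exact sequence
  $$0\lra\Omega(K/Y)\lra Y\oplus P\lra K\lra0$$
  with $P$ projective.
\end{lem}

\begin{proof}
  Lift a projective cover $P\to K/Y$ to a map $\rho:P\to K$. The map
  $(y,p)\mapsto y+\rho(p)$ is surjective. Its kernel is isomorphic to
  $\rho^{-1}(Y)=\Omega(K/Y)$.
\end{proof}

\section{Preliminaries on torsionless modules}
\label{sec:torsionless}

A module is \textbf{torsionless} if it embeds in a projective module.
For a module $Y$, let $tY$ be the intersection of the kernels of all
maps $Y\to A$; this is the torsion submodule of Auslander and
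Bridger~\cite{AB}. Then $Y/tY$ is torsionless, $tY$ is contained in
every submodule of $Y$ with torsionless quotient, and $t$ commutes with
direct sums.

The next result reduces strict generation to a statement about
torsionless modules.

\begin{prop}
  \label{prop:reduce}
  Suppose that every simple $A$-module is torsionless, and that every
  torsionless $A$-module has finite level. Then $\cS$ strictly
  generates.
\end{prop}

\begin{proof}
  We show that an indecomposable module $Y$ has finite level by
  induction on the pair $(d,r)$, ordered lexicographically, where
  $d=\dim tY$ and $r$ is the level of $Y/tY$. The number $r$ is finite
  by hypothesis. Also $r\geq1$, because $Y$ has a simple quotient, which
  is torsionless.

  Choose an exact sequence
  $$0\lra X\lra(Y/tY)\oplus P\lra Z\lra0$$
  with $X\in\gen{r-1}$, $Z\in\add\cS$ and $P$ projective. Let $F$ be the
  inverse image of $X$ in $Y\oplus P$. Then $F/tY\cong X$, and
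  $$0\lra F\lra Y\oplus P\lra Z\lra0$$
  is exact. It is therefore enough to show that each indecomposable
  summand $F'$ of $F$ has finite level.

  Since $X$ is torsionless, $tF'\subseteq tF\subseteq tY$. If
  $\dim tF'<d$, then the inductive hypothesis applies to $F'$. Otherwise
  $tF'=tF=tY$. In that case $F'/tF'$ is a direct summand of
  $F/tF\cong X$, so it has level less than $r$, and again the inductive
  hypothesis applies.
\end{proof}

\section{The main theorem}
\label{sec:main}

\begin{thm}
  \label{th:main}
  Let $n$ and $m$ be positive integers. There is a connected
  $k$-algebra $A$ with $J_A^3=0$ such that
  \begin{itemize}
  \item[(i)] $A$ has exactly $n$ simple modules, none of them
    projective, and
  \item[(ii)] $A$ has a strictly generating simple-minded system with
    exactly $m$ members.
  \end{itemize}
\end{thm}

We divide the proof into several lemmas. The indices $i,j$ run from $1$
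to $n$, and $b,c$ run from $1$ to $m$.

We first define the members of the system, as modules for an auxiliary
algebra $\Lambda$. This algebra has a basis consisting of orthogonal
idempotents $e_1,\dots,e_n$ with sum $1$, together with elements
$$a^c_{ij}=e_ia^c_{ij}e_j,$$
any two of which have product zero. Thus $\Lambda=E\oplus J_\Lambda$,
where $E=ke_1\oplus\dots\oplus ke_n$, and $J_\Lambda^2=0$. Let $S_i$ be
the simple module belonging to $e_i$.

For each $b$, let $Z_b$ be the $2n$-dimensional $\Lambda$-module in
which $e_iZ_b$ has basis $v_i,s_i$, and
\begin{equation}
  \label{eq:action}
  a^c_{ij}v_j=\delta_{bc}\,s_i,\qquad a^c_{ij}s_j=0.
\end{equation}
The $s_i$ span $JZ_b=\soc Z_b$. Both the top and the socle of $Z_b$ are
isomorphic to $S_1\oplus\dots\oplus S_n$. Put
$$\cS=\{Z_1,\dots,Z_m\}.$$
For any $b$ and $c$, let $\tau_i:Z_b\to Z_c$ be the homomorphism that
sends $v_i$ to $s_i$ and kills the other basis vectors.

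\begin{lem}
  \label{lem:homs}
  The space $\Hom_\Lambda(Z_b,Z_c)$ is spanned by
  $\tau_1,\dots,\tau_n$ if $b\neq c$, and by these maps together with
  the identity if $b=c$. In particular, the $Z_b$ are indecomposable and
  pairwise non-isomorphic.
\end{lem}

\begin{proof}
  Let $f:Z_b\to Z_c$ be a homomorphism, and write
  $f(v_j)=g_jv_j+h_js_j$ with $g_j,h_j\in k$. Then
  $f(a^c_{ij}v_j)=g_js_i$. If $b\neq c$, the left-hand side is zero, so
  every $g_j$ is zero. If $b=c$, the left-hand side is $f(s_i)$, so
  $g_j$ is independent of $j$. The $v_j$ generate $Z_b$, and the first
  statement follows. The second holds because the $\tau_i$ span a
  nilpotent ideal of $\End_\Lambda(Z_b)$ of codimension one, and no
  linear combination of them is an isomorphism.
\end{proof}

Next we build the projective modules. For each $j$, choose a surjective
$\Lambda$-homomorphism
\begin{equation}
  \label{eq:mu}
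  \mu_j:N_j\lra J_\Lambda e_j,\qquad N_j\in\add\cS.
\end{equation}
To prove the theorem we shall use the \textbf{universal choice}, in
which
$$N_j=\bigoplus_b Z_b\otimes_k\Hom_\Lambda(Z_b,J_\Lambda e_j)$$
and $\mu_j$ is evaluation. This map is surjective, because
$J_\Lambda e_j$ is semisimple and every simple module is a quotient of
$Z_1$. Only Lemma~\ref{lem:orth} depends on the choice, and we shall
make smaller choices in Section~\ref{sec:examples}.

Let $N=\bigoplus_jN_j$. This is a left $\Lambda$-module, and it becomes
a $(\Lambda,E)$-bimodule if we let $e_j$ act on the right as the
projection onto $N_j$. The $\mu_j$ combine to give a surjective
bimodule map $\mu:N\to J_\Lambda$. Define a multiplication on
$A=E\oplus N$ by
$$(\varepsilon+x)(\varepsilon'+y)=
\varepsilon\varepsilon'+\bigl(\varepsilon y+x\varepsilon'+\mu(x)y\bigr)
\qquad(\varepsilon,\varepsilon'\in E,\ x,y\in N),$$
and define $\pi:A\to\Lambda$ by $\pi(\varepsilon+x)=\varepsilon+\mu(x)$.

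\begin{lem}
  \label{lem:algebra}
  This makes $A$ an algebra with radical $N$ and $N^3=0$, and $\pi$ is a
  surjective algebra homomorphism. The indecomposable projective
  $A$-modules are the $P_j=Ae_j$. We have $JP_j=N_j$, on which $A$ acts
  through $\pi$, and $J^2P_j\neq0$.
\end{lem}

\begin{proof}
  For triples with at least one factor in $E$, associativity holds
  because $N$ is a $(\Lambda,E)$-bimodule and $\mu$ is a bimodule map.
  For $x,y,z\in N$ we have
  $$\mu(xy)=\mu(\mu(x)y)=\mu(x)\mu(y)=0,$$
  so $(xy)z=0$, and also $x(yz)=\mu(x)\mu(y)z=0$. The same formula shows
  that $\pi$ is multiplicative. Since $N$ is a nilpotent ideal with
  quotient $E$, it is the radical. Finally $P_j=ke_j\oplus N_j$, and
  $J^2P_j=J_\Lambda N_j$. This is non-zero because $N_j$ is a non-zero
  module in $\add\cS$.
\end{proof}

From now on we regard $\Lambda$-modules as $A$-modules by means of
$\pi$. As $\pi$ is surjective, this changes neither their submodules,
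nor their radicals, nor the maps between them.

The simple $A$-modules are $S_1,\dots,S_n$. By Lemma~\ref{lem:algebra},
a module killed by $J^2$ has no non-zero projective summand. In
particular, no $S_i$ and no $Z_b$ is projective. The algebra $A$ is
connected, because every $S_i$ is a composition factor of the
indecomposable module $Z_1$. Since $\Omega S_j=N_j$, we also have
\begin{equation}
  \label{eq:syzygy}
  \Omega L\in\add\cS\quad\textrm{for every semisimple $A$-module $L$.}
\end{equation}

\begin{lem}
  \label{lem:orth}
  With the universal choice, every $\tau_i:Z_b\to Z_c$ is a projective
  map of $A$-modules. Hence $\sHom_A(Z_b,Z_c)=0$ for $b\neq c$, and
  $\sEnd_A(Z_b)=k$.
\end{lem}

\begin{proof}
  Let $\varphi:Z_b\to J_\Lambda e_i$ be the homomorphism that sends
  $v_i$ to $a^c_{ii}$ and kills the other basis vectors. By the
  universal choice, $\varphi=\mu_i\psi$ for some
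  $\psi:Z_b\to N_i\subseteq P_i$. Let $\rho:P_i\to Z_c$ be the map
  $x\mapsto xv_i$. For $z\in Z_b$,
  $$\rho\psi(z)=\pi(\psi(z))v_i=\varphi(z)v_i=\tau_i(z).$$
  So $\tau_i$ factors through $P_i$. The last statement follows from
  Lemma~\ref{lem:homs}, since $Z_b$ is not projective.
\end{proof}

It remains to prove strict generation. We begin with the torsionless
modules.

\begin{lem}
  \label{lem:level2}
  An indecomposable torsionless $A$-module $X$ that is neither simple
  nor projective has level at most $2$.
\end{lem}

\begin{proof}
  The module $X$ embeds in the radical of a projective module. So
  $X\subseteq K$, where
  $$K=\bigoplus_bZ_b\otimes_kM_b$$
  for some vector spaces $M_b$. An element $x\in e_jX$ is congruent
  modulo $JK$ to a unique element of the form $\sum_bv_j\otimes u_b$,
  with $u_b\in M_b$. Let $M'_b\subseteq M_b$ be the span of all the
  vectors $u_b$ that arise in this way, as $j$ and $x$ vary, and put
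  $$K'=\bigoplus_bZ_b\otimes_kM'_b.$$
  By~(\ref{eq:action}), $a^b_{ij}x=s_i\otimes u_b$ for every $i$ and
  $b$. Therefore $JX=JK'$.

  Choose projections $M_b\to M'_b$, and let $q:K\to K'$ be the induced
  map. It is the identity on $JK'=JX$. Since $X$ has no simple summand,
  $\soc X\subseteq JX$, and so $q$ is injective on $X$. Its image
  contains $JK'$, so $K'/q(X)$ is semisimple. Now Lemma~\ref{lem:pad}
  and~(\ref{eq:syzygy}) show that $X\in\gen2$.
\end{proof}

\begin{lem}
  \label{lem:level3}
  Each simple module $S_i$ has level at most $3$.
\end{lem}

\begin{proof}
  Identify $S_i$ with $ks_i\subseteq Z_1$, and put $W=Z_1/S_i$ and
  $F=\Omega W$. By Lemma~\ref{lem:pad} it suffices to show that
  $F\in\gen2$.

  Let $P\to W$ be a projective cover and put $K=JP$. Then $K\in\add\cS$,
  $F\subseteq K$ and $K/F\cong JW$. Since $e_iJW=0$, we have
  $e_iK\subseteq F$. By~(\ref{eq:action}), $Je_iK=JK=\soc K$. Hence
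  $$\soc F\subseteq\soc K=Je_iK\subseteq JF,$$
  and $F$ has no simple summand. It is torsionless, and it has no
  non-zero projective summand because $J^2F=0$. So
  Lemma~\ref{lem:level2} applies to each of its indecomposable summands.
\end{proof}

\begin{lem}
  \label{lem:generate}
  For any choice of the surjections~(\ref{eq:mu}), the set $\cS$
  strictly generates.
\end{lem}

\begin{proof}
  The projective cover of $Z_1$ gives an exact sequence
  $$0\lra\Omega Z_1\lra P_1\oplus\dots\oplus P_n\lra Z_1\lra0.$$
  The first term is torsionless and killed by $J^2$, so it has level at
  most $3$ by Lemmas~\ref{lem:level2} and~\ref{lem:level3}. Hence every
  $P_j$ has level at most $4$. By the same two lemmas, every torsionless
  module therefore has level at most $4$.

  Every simple module is torsionless, since it embeds in each $Z_b$ and
  hence in $N_1\subseteq P_1$. So Proposition~\ref{prop:reduce} applies.
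\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  Construct $A$ using the universal choice. By Lemma~\ref{lem:algebra}
  and the discussion following it, $A$ is connected, $J_A^3=0$, and (i)
  holds. By Lemma~\ref{lem:homs}, $\cS$ consists of $m$ pairwise
  non-isomorphic indecomposable modules, and we have seen that they are
  not projective. Lemma~\ref{lem:orth} gives conditions (a) and (b) of
  Section~\ref{sec:sms}, and Lemma~\ref{lem:generate} gives strict
  generation.
\end{proof}

\section{Algebras of finite global dimension}
\label{sec:gldim}

One might hope that Question~\ref{qn:KL} has a positive answer under a
homological finiteness hypothesis. We show that finite global dimension
is not enough, by transporting simple-minded systems from $eBe$ to $B$.

\subsection{Passing from $eBe$ to $B$}

Let $e$ be an idempotent of an algebra $B$, and put $A=eBe$. For an
$A$-module $X$, let $X^B$ be the quotient of $Be\otimes_AX$ by its
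largest submodule killed by $e$. This is the familiar intermediate
extension, as in~\cite{BBD}. We have $eX^B=X$, the module $X^B$ is
generated by $X$, and no non-zero submodule of $X^B$ is killed by $e$.

If $Y$ is a $B$-module with $Y=BeY$, then restriction gives a bijection
\begin{equation}
  \label{eq:restrict}
  \Hom_B(Y,X^B)\lra\Hom_A(eY,X).
\end{equation}
It is injective because $eY$ generates $Y$. A map $eY\to X$ induces a
map $Be\otimes_AeY\to X^B$, and this vanishes on the kernel of the
surjection $Be\otimes_AeY\to Y$, since that kernel is killed by $e$.
So~(\ref{eq:restrict}) is also surjective.

\begin{prop}
  \label{prop:lift}
  Suppose that no non-zero left ideal of $B$ is killed by $e$. If $\cS$
  is a strictly generating simple-minded system over $A$, then
  $$\cS'=\{Z^B:Z\in\cS\}\cup
  \{L: L\textrm{ is a simple $B$-module with }eL=0\}$$
  is a strictly generating simple-minded system over $B$.
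\end{prop}

\begin{proof}
  The hypothesis implies that none of the simple modules $L$ is
  projective. It also implies that, for a projective $A$-module $P$, the
  module $P^B$ is the projective module $Be\otimes_AP$.

  By~(\ref{eq:restrict}), the modules $Z^B$ are indecomposable and
  pairwise non-isomorphic. If $Z^B$ were projective, it would lie in
  $\add\{Be\}$, since it is generated by $eZ^B$, and then $Z$ would be
  projective. So the members of $\cS'$ are not projective.

  There are no non-zero maps in either direction between a module $Z^B$
  and a module $L$. If a map $Z\to Z'$ between members of $\cS$ factors
  through a projective module $P$, then the corresponding map
  $Z^B\to(Z')^B$ factors through $P^B$. So $\sHom_B(Z^B,(Z')^B)$ is a
  quotient of $\sHom_A(Z,Z')$. Together with Schur's Lemma, this proves
  conditions (a) and (b).

  Now let $Y$ be an indecomposable $B$-module, and let $r$ be the level
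  of $eY$ with respect to $\cS$. We show that $Y$ has finite level with
  respect to $\cS'$, by induction on $(r,\dim Y)$, ordered
  lexicographically.

  If $Y\neq BeY$, there is a surjection $Y\to L$ onto a simple module
  with $eL=0$. Its kernel $F$ has $eF=eY$ and $\dim F<\dim Y$, so the
  inductive hypothesis applies to the indecomposable summands of $F$.

  If $Y=BeY$, then $r\geq1$. Choose an exact sequence
  $$0\lra X\lra eY\oplus P\lra Z\lra0$$
  with $X\in\gen{r-1}$, $Z\in\add\cS$ and $P$ projective.
  By~(\ref{eq:restrict}), the surjection extends to a map
  $Y\oplus P^B\to Z^B$, which is surjective because $Z$ generates $Z^B$.
  Its kernel $F$ has $eF=X$, so the inductive hypothesis again applies
  to the indecomposable summands of $F$.

  In both cases $F$ has finite level, and therefore so does $Y$.
\end{proof}

\subsection{Combining Proposition~\ref{prop:lift} with
  Theorem~\ref{th:main}}

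We use the following theorem of Auslander~\cite{Aus}; see
also~\cite{DR}. If $A$ is an algebra with $J^\ell=0$, then the
endomorphism algebra of $A/J\oplus A/J^2\oplus\dots\oplus A/J^\ell$ has
finite global dimension.

\begin{thm}
  \label{th:gldim}
  Let $n$ and $m$ be positive integers. There is a $k$-algebra of finite
  global dimension that has exactly $3n$ simple modules, none of them
  projective, and a simple-minded system with $2n+m$ members.
\end{thm}

\begin{proof}
  Let $A$ and $\cS$ be as in Section~\ref{sec:main}. Put
  $G=A\oplus A/J^2\oplus A/J$ and $B=\End_A(G)^{\mathrm{op}}$, and let
  $e$ be the projection of $G$ onto its summand $A$. Then $B$ has finite
  global dimension and $eBe\cong A$.

  The modules $P_j$, $P_j/J^2P_j$ and $S_j$ are pairwise non-isomorphic.
  So $B$ has $3n$ simple modules, of which $2n$ are killed by $e$. For
  every non-zero $f\in\End_A(G)$ there is a map $h:A\to G$ with
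  $f\circ h\neq0$. This says that $eBf\neq0$, so no non-zero left ideal
  of $B$ is killed by $e$. Proposition~\ref{prop:lift} now gives a
  simple-minded system with $2n+m$ members.

  The simple modules killed by $e$ belong to this system, so they are
  not projective. If any other simple module $L$ were projective, it
  would lie in $\add\{Be\}$, and $eL$ would be a simple projective
  $A$-module. There is no such module.
\end{proof}

\section{Some examples}
\label{sec:examples}

Lemma~\ref{lem:generate} holds for any choice of the
surjections~(\ref{eq:mu}). To obtain a simple-minded system from a
smaller choice, we therefore need only check that the maps $\tau_i$ are
projective.

\subsection{Local algebras}
\label{sec:local}

Take $n=1$, and let $(\beta_{bc})$ be an invertible $m\times m$ matrix
with no zero entry. Put $N=Z_1\oplus\dots\oplus Z_m$, and rename the
basis $v_1,s_1$ of the summand $Z_b$ as $x_b,y_b$. Define $\mu$ by
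$$\mu(x_b)=\sum_c\beta_{bc}\,a^c_{11}.$$
This is surjective because the matrix is invertible. The resulting
local algebra $A$ has dimension $2m+1$, and the only non-zero products
of basis vectors of its radical are
$$x_bx_c=\beta_{bc}\,y_c.$$
The map $\tau_1:Z_b\to Z_c$ is right multiplication by
$\beta_{bc}^{-1}x_c$, so it factors through $A$. Hence the left ideals
$Ax_1,\dots,Ax_m$ form a simple-minded system.

For $m=2$ and the matrix
$\left(\begin{smallmatrix}1&1\\1&\lambda\end{smallmatrix}\right)$, with
$\lambda\neq0,1$, this is the five-dimensional algebra of the
introduction. Its simple module $k$ is obtained from the system by the
exact sequence
$$0\lra Ax\oplus Ay\lra k\oplus A\lra Ax\lra0.$$
Applying the construction of Section~\ref{sec:gldim} to this algebra
gives an algebra of finite global dimension with three simple modules
and a simple-minded system of size four.

\subsection{Systems with one member}
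\label{sec:one}

Take $m=1$, and let $(\beta_{ij})$ be an invertible $n\times n$ matrix
with no zero entry. Put $N_j=Z_1$ for every $j$, and define
$$\mu_j(v_i)=\beta_{ij}\,a^1_{ij}.$$
This is surjective because no entry is zero. The resulting algebra has
dimension $n(2n+1)$, and all its indecomposable projective modules have
the same radical $Z_1$.

The inclusion $Z_1=N_j\subseteq P_j$, followed by the map $P_j\to Z_1$
sending $e_j$ to $v_j$, is $\sum_i\beta_{ij}\tau_i$. Since the matrix is
invertible, every $\tau_i$ is projective. Hence $\{Z_1\}$ is a
simple-minded system. For $n=2$ and $k\neq\mathbb{F}_2$ we obtain a
ten-dimensional algebra with two simple modules and a simple-minded
system of size one.

\section{Limits of the construction}
\label{sec:limits}

Our systems consist of torsionless modules, and our algebras have Loewy
length three. We first show that neither feature is an accident.

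\begin{prop}
  \label{prop:members}
  Every member of a simple-minded system is simple or torsionless.
\end{prop}

\begin{proof}
  Let $Z$ belong to a simple-minded system $\cS$. We claim that every
  non-projective map $g:Z\to Y$ is injective on $tZ$. We use induction
  on the stage at which $Y$ is reached by the process that starts with
  the projective modules. For projective $Y$ there is nothing to prove.
  Otherwise, choose an exact sequence
  $$0\lra X\lra Y\oplus P\stackrel{q}{\lra}Z'\lra0$$
  with $Z'\in\add\cS$, $P$ projective, and $X$ reached at an earlier
  stage. Put $h=q\circ(g,0)$.

  If $h$ is not projective, then one of its components is an
  isomorphism, by conditions (a) and (b), and so $g$ is injective. If
  $h$ is projective, then $h=qh'$ for some projective map
  $h':Z\to Y\oplus P$. The map $(g,0)-h'$ takes values in $X$. It is not
  projective as a map to $X$, since $g$ is not projective. By induction
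  it is injective on $tZ$. But $h'$ vanishes on $tZ$, so the claim
  follows.

  The surjection $Z\to Z/JZ$ is not projective, for otherwise $Z$ would
  map onto the projective cover of $Z/JZ$. By the claim,
  $tZ\cap JZ=0$. So if $tZ\neq0$, then $Z$ has a simple direct summand,
  and is therefore simple.
\end{proof}

\begin{cor}
  If $J_A^2=0$, then the non-projective simple modules form the only
  simple-minded system over $A$. Thus the condition $J_A^3=0$ in
  Theorem~\ref{th:main} cannot be replaced by $J_A^2=0$.
\end{cor}

\begin{proof}
  A non-projective indecomposable torsionless module embeds in the
  radical of a projective module, so it is simple. By
  Proposition~\ref{prop:members}, every member of a simple-minded system
  $\cS$ is therefore simple.

  Conversely, let $Y$ be a non-projective simple module, and take a
  sequence~(\ref{eq:step}) for the first stage at which $Y$ is reached.
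  The map $Y\to Z$ is non-zero, since otherwise $Y$ would be a direct
  summand of $X$. As $Z$ is a direct sum of simple modules in $\cS$, it
  follows that $Y\in\cS$.
\end{proof}

Finally, our construction depends on the fact that the Heller
translates of the simple modules can decompose, or can coincide. Over a
self-injective algebra $\Omega$ is a self-equivalence of the stable
category, and neither can happen for non-projective simple modules.
Mart\'{\i}nez-Villa~\cite{MV} reduced the conjecture of Auslander and
Reiten to self-injective algebras. So Question~\ref{qn:KL} cannot lead
to a proof of that conjecture in the generality in which it was asked,
but its self-injective case still could. We do not resolve that case.

\begin{thebibliography}{10}

\bibitem{Aus}
M.~Auslander.
\newblock {\em Representation dimension of Artin algebras}.
\newblock Queen Mary College Mathematics Notes, London, 1971.

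\bibitem{AB}
M.~Auslander and M.~Bridger.
\newblock {\em Stable module theory}.
\newblock Mem. Amer. Math. Soc. 94, 1969.

\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O. Smal{\o}.
\newblock {\em Representation theory of Artin algebras}.
\newblock Cambridge University Press, 1995.

\bibitem{BBD}
A.~A. Beilinson, J.~Bernstein and P.~Deligne.
\newblock Faisceaux pervers.
\newblock {\em Ast\'erisque}, 100:5--171, 1982.

\bibitem{CKL}
A.~Chan, S.~Koenig and Y.~Liu.
\newblock Simple-minded systems, configurations and mutations for
  representation-finite self-injective algebras.
\newblock {\em J. Pure Appl. Algebra}, 219:1940--1961, 2015.

\bibitem{CX}
P.~Chen and B.~Xing.
\newblock Stable equivalence of quadratic monomial algebras.
\newblock Preprint, arXiv:2611.05889, 2026.

\bibitem{DR}
V.~Dlab and C.~M. Ringel.
\newblock Every semiprimary ring is the endomorphism ring of a projective
  module over a quasi-hereditary ring.
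\newblock {\em Proc. Amer. Math. Soc.}, 107:1--5, 1989.

\bibitem{KL}
S.~Koenig and Y.~Liu.
\newblock Simple-minded systems in stable module categories.
\newblock {\em Q. J. Math.}, 63:653--674, 2012.

\bibitem{MV}
R.~Mart\'{\i}nez-Villa.
\newblock Properties that are left invariant under stable equivalence.
\newblock {\em Comm. Algebra}, 18:4141--4169, 1990.

\bibitem{Ric}
J.~Rickard.
\newblock Equivalences of derived categories for symmetric algebras.
\newblock {\em J. Algebra}, 257:460--481, 2002.

\bibitem{RR}
J.~Rickard and R.~Rouquier.
\newblock Stable categories and reconstruction.
\newblock {\em J. Algebra}, 475:287--307, 2017.

\end{thebibliography}

\end{document}
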